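\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\aVal}{\mathbf{aVal}}
\newcommand{\cVal}{\mathbf{cVal}}
\newcommand{\lr}{\mathbf{lr}}
\newcommand{\opt}{\mathbf{opt}}
\newcommand{\sbest}{\sigma^{\mathrm{b}}}
\newcommand{\sworst}{\sigma^{\mathrm{w}}}
\newcommand{\Sign}{\textnormal{\textsc{SparseSign}}}
\newcommand{\SPath}{\textnormal{\textsc{SparsePath}}}
\newcommand{\PosSLP}{\textnormal{\textsc{PosSLP}}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cNP}{\mathsf{NP}}
\newcommand{\ccoNP}{\mathsf{coNP}}
\newcommand{\decision}[2]{\par\smallskip\noindent
  \begin{tabular}{@{~~}|@{~}l@{~~}p{0.76\linewidth}}
  \textbf{Given:} & #1\\ \textbf{Question:} & #2
  \end{tabular}\par\smallskip}

\begin{document}

\title{Only Arithmetic Stands Between the Impatient\\ and Minimal Regret}
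\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a discounted-sum game, the regret of a strategy is the most the agent can
lose by not knowing the behavior of her environment in advance. Cadilhac,
P\'erez, and van den Bogaard showed that the minimal regret can be compared
with a threshold in $\ccoNP^{\cNP^{\PosSLP}}$, and left the exact complexity
open. We remove both levels of nondeterminism and identify what remains.
(1)~The minimal regret, and an admissible strategy attaining it, can be computed
in deterministic polynomial time with an oracle for the sign of a sparse
polynomial at a rational point, a special case of \PosSLP.
(2)~With no oracle, regret can be minimized up to an error $2^{-k}$ in time
polynomial in $k$ and the size of the game. It can be minimized exactly in time
polynomial in that size and $1/(1-\lambda)$, where $\lambda$ is the discount
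factor.
(3)~The arithmetic is inherent. The threshold problem is polynomial-time
equivalent to a shortest-path problem with lengths of the form
$\kappa\lambda^b$, and comparing the regrets of two time-switching strategies is
equivalent to the sign problem itself.
\end{abstract}

\section{Introduction}

Games on finite weighted graphs describe an agent, Eve, who interacts forever
with an environment, Adam. Each vertex belongs to one of them, and its owner
picks the next edge. In a \emph{discounted-sum} game, an edge of weight $w$
taken at time $i$ is worth $\lambda^i w$ to Eve, for some $\lambda\in(0,1)$. If
Eve knows nothing of Adam's intentions, she may judge a strategy by its
\emph{regret}: the largest difference, over all behaviors of Adam, between the
reward of her best response and the reward she actually gets. The
\emph{threshold problem} asks: \emph{Does every strategy of Eve have regret
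greater than $r$?} Two upper bounds are known.
\begin{enumerate}
\item For \emph{fixed} $\lambda$, Hunter, P\'erez, and Raskin~\cite{hpr16}
  showed that a bound on the regret can be certified in $\cNP$. They also showed
  that Eve minimizes regret by playing for the best case and then, at the right
  time, switching to the worst case.
\item For $\lambda$ given in binary, the right time can be exponentially large.
  Cadilhac, P\'erez, and van den Bogaard~\cite{cpb19} named these strategies
  \emph{optipess}, proved that they are admissible (undominated), and placed the
  threshold problem in $\ccoNP^{\cNP^{\PosSLP}}\subseteq\mathsf{PSpace}$. One
  level guesses a strategy, the other guesses succinct paths, and the
  oracle~\cite{abkm09} tests the sign of an arithmetic circuit.
\end{enumerate}
The only lower bound mentioned in~\cite{cpb19} is hardness for parity games.
That paper closes with the numerical problem behind its oracle calls, which we
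call \Sign: is $\sum_j a_j\lambda^{b_j}$ positive, all numbers being in binary?
At integer points this can be decided in polynomial time~\cite{cks99}. At
rational points the question is open even for three terms;
see~\cite{koiran19,bdr22}.

Discounted-sum games against an antagonistic Adam were recently solved in
polynomial time~\cite{lxf26}. For mean-payoff games, regret reduces to the
antagonistic problem~\cite{hpr17}. With discounting, one must still find
exponentially large switching times and optimize over exponentially long paths.
Our contributions are as follows.
\begin{enumerate}
\item \emph{No guessing is needed.} The minimal regret and an optipess strategy
  can be computed exactly in deterministic polynomial time with a \Sign{}
  oracle (Theorem~\ref{thm:exact}). All three decision problems of~\cite{cpb19}
  are thus in $\cP^{\Sign}\subseteq\cP^{\PosSLP}$.
\item \emph{The oracle only breaks near-ties.} Without it, we compute the
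  minimal regret and a strategy attaining it, both up to an error $2^{-k}$, in
  time polynomial in $k$ and the size of the game, with $\lambda$ in binary. We
  compute them exactly in time polynomial in that size and $1/(1-\lambda)$. For
  fixed $\lambda$, the threshold problem is $\cP$-complete
  (Theorem~\ref{thm:nooracle}).
\item \emph{Near-ties do have to be broken.} The threshold problem is
  polynomial-time equivalent to a numerical problem that involves no game,
  narrow \SPath{} (Theorem~\ref{thm:equiv}). Comparing the regrets of two
  switching strategies is equivalent to \Sign. Computing the minimal regret and
  recognizing regret-minimal strategies are both at least as hard as \Sign{}
  restricted to $\lambda^{b_j}\ge 1/2$ (Theorem~\ref{thm:hard}).
\end{enumerate}
We do not prove that the exact threshold problem is in $\cP$ for $\lambda$ in
binary. By the third item, doing so would give a polynomial-time algorithm for a
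case of \Sign{} for which we know of none.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:single} reduces each
threshold question to the evaluation of one strategy, and
Section~\ref{sec:fold} provides the tool for that evaluation. The algorithms are
in Section~\ref{sec:algos}, and the lower bounds and equivalences in
Section~\ref{sec:hard}. Three lemmas taken from~\cite{hpr16,cpb19} are reproved
in the Appendix in the form we need.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Game, play, history.}
A \emph{game} $\G=(V,v_0,V_\exists,E,w,\lambda)$ consists of a finite digraph
$(V,E)$ without dead ends, an initial vertex $v_0$, the set $V_\exists$ of Eve's
vertices, weights $w\colon E\to\mathbb{Q}$, and a rational $\lambda\in(0,1)$.
Numbers are written in binary, $|\G|$ is the length of the encoding, and
$n=|V|$. Rational weights are only a convenience, since clearing denominators
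multiplies all regrets by the same factor.

A \emph{play} is an infinite path $\pi=v_0v_1\cdots$ from the initial vertex, and
a \emph{history} is a finite prefix of a play. The edge $(v_i,v_{i+1})$ is taken
at \emph{time} $i$, and $\pi_{\ge k}=v_kv_{k+1}\cdots$. A finite or infinite
path $\alpha$ with edges $e_0e_1\cdots$ has value
$\Val(\alpha)=\sum_i\lambda^iw(e_i)$, and $|\alpha|$ is its number of edges. A
\emph{strategy} of a player picks a successor after each history that ends in
one of that player's vertices. It is \emph{positional} if the choice depends only
on that vertex. Strategies $\sigma$ of Eve and $\tau$ of Adam are both
consistent with exactly one play, $\mathbf{out}(\sigma,\tau)$.

\paragraph{Values.}
The \emph{collaborative values} are the unique solution of
\[
  \cVal^v=\max_{(v,u)\in E}\bigl(w(v,u)+\lambda\,\cVal^u\bigr).
\]
The \emph{antagonistic values} $\aVal^v$ are the unique solution of the same
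equations with $\min$ in place of $\max$ at Adam's vertices. The largest value of
an infinite path from $v$ is $\cVal^v$. By always choosing edges that attain the
extremum in the antagonistic equations, Eve guarantees at least $\aVal^v$ from
$v$, and Adam at most $\aVal^v$~\cite{zp96}. We write $\cVal^v_{\lnot v'}$ for
the maximum above restricted to $u\ne v'$, with $\max\emptyset=-\infty$. The
\emph{gap} of $v$ is
\[
  d(v)=\cVal^v-\aVal^v\ge0,
\]
and $D$ is the largest gap of a vertex of Eve ($0$ if she has none).

Collaborative values are computable in polynomial time by linear programming.
Lu, Xiao, and Fang~\cite[Theorem~2]{lxf26} compute optimal positional strategies
for both players, and hence the antagonistic values, in time polynomial in
$|\G|$. We use that preprint only to obtain the numbers $\aVal^v$. Without it,
all our upper bounds hold when these numbers are supplied with the input.
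Theorems~\ref{thm:eval}, \ref{thm:nooracle}(2), and~\ref{thm:hard} do not depend
on it at all.

\paragraph{Regret.}
The regret of a strategy $\sigma$ of Eve is
\[
  \Reg(\sigma)=\sup_{\tau}\sup_{\sigma'}
  \bigl(\Val(\mathbf{out}(\sigma',\tau))-\Val(\mathbf{out}(\sigma,\tau))\bigr),
\]
and $\Reg=\Reg(\G)=\inf_\sigma\Reg(\sigma)$. The infimum is attained, because
$\Reg(\cdot)$ is a supremum of continuous functions on the compact space of
strategies. The \emph{local regret} of a play $\pi$ at a time $k$ with
$v_k\in V_\exists$ is
\[
  \lr(\pi,k)=\lambda^k\bigl(\cVal^{v_k}_{\lnot v_{k+1}}-\Val(\pi_{\ge k})\bigr).
\]

\begin{lemma}[\cite{hpr16}]\label{lem:local}
$\Reg(\sigma)$ is the supremum of $0$ and of all local regrets of plays
consistent with $\sigma$.
\end{lemma}

\begin{lemma}[\cite{hpr16}]\label{lem:zero}
Given the antagonistic values, one can decide in polynomial time whether
$\Reg=0$, and otherwise compute a rational $\mu$ with $0<\mu\le\Reg$.
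\end{lemma}

\paragraph{Switching strategies.}
A \emph{switching strategy} (called bipositional in~\cite{cpb19}) is given by
positional strategies $\sigma_1,\sigma_2$ and by thresholds
$t\colon V_\exists\to\mathbb{N}\cup\{\infty\}$ in binary. Along a play, it
\emph{switches} at the first time $m$ such that $v_m\in V_\exists$ and
$m\ge t(v_m)$. It follows $\sigma_1$ before time $m$ and $\sigma_2$ from time
$m$ on.

\paragraph{Sparse sums.}
A regret may have exponentially many digits, so we represent it as a
\emph{sparse sum} $\sum_j a_j\lambda^{b_j}$, with $a_j\in\mathbb{Q}$ and
$b_j\in\mathbb{N}$ in binary. The problem \Sign{} is:
\decision{A rational $\lambda\in(0,1)$ and a sparse sum}{Is the sum positive?}
\noindent
It reduces to \PosSLP{} by clearing denominators and repeated squaring. Three
related tasks take polynomial time with no oracle:
\begin{enumerate}
\item[(N1)] approximating a sparse sum within $2^{-k}$, for $k$ in unary, by
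  repeated squaring with rounding;
\item[(N2)] testing whether a sparse sum is zero, since the rational roots of a
  sparse polynomial can be found in polynomial time~\cite{lenstra99};
\item[(N3)] finding the sign of a sparse sum with two terms. Indeed, by Baker's
  theory of linear forms in logarithms, two products of a fixed number of powers
  of integers, with exponents in binary, can be compared in polynomial
  time~\cite{esy14}.
\end{enumerate}

\section{A single strategy decides each threshold}\label{sec:single}

Fix a positional strategy $\sbest$ that attains the maxima in the collaborative
equations. Next, restrict Eve to the edges that attain the maxima in the
antagonistic equations, and fix a positional strategy $\sworst$ that attains the
maxima in the collaborative equations of the restricted game. For $r\ge0$, let
$\sigma_r$ switch from $\sbest$ to $\sworst$ with thresholds
\[
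  t_r(v)=\inf\{i\in\mathbb{N}\mid\lambda^id(v)\le r\}.
\]
The strategy $\sigma_{\Reg}$ is optipess, and is therefore
admissible~\cite{cpb19}. Its definition mentions the very number we want to
compute. However, the argument used in~\cite{hpr16,cpb19} to prove it
regret-minimal works for every $r$, and this gives a test suitable for binary
search.

\begin{lemma}\label{lem:after}
Let $\pi$ be a play consistent with $\sigma_r$ on which the switch occurs at time
$m$. For all $i\ge m$ we have $\Val(\pi_{\ge i})\ge\aVal^{v_i}$ and
$\lambda^id(v_i)\le r$. In particular, local regrets at times $i\ge m$ are at
most $r$.
\end{lemma}
\begin{proof}
From time $m$ on, Eve follows $\sworst$, which gives the first inequality. Each
edge $(v,u)$ taken from then on satisfies
$\aVal^v\le w(v,u)+\lambda\aVal^u$ and $\cVal^v\ge w(v,u)+\lambda\cVal^u$, so
$\lambda d(u)\le d(v)$. Hence $\lambda^id(v_i)\le\lambda^md(v_m)\le r$. Finally,
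$\lr(\pi,i)\le\lambda^id(v_i)$ by the first inequality.\qed
\end{proof}

In particular $\Reg\le\Reg(\sigma_D)\le D$.

\begin{lemma}\label{lem:test}
For all $r\ge0$, we have $\Reg\le r$ if and only if $\Reg(\sigma_r)\le r$.
\end{lemma}
\begin{proof}
One direction is immediate. For the other, let $\Reg(\sigma)\le r$. Consider a
history $v_0\cdots v_k$ consistent with $\sigma$ such that $v_k\in V_\exists$ and
$\lambda^kd(v_k)>r$. Then $\sigma$ moves to $\sbest(v_k)$. Indeed, any other
move $v'$ has $\cVal^{v_k}_{\lnot v'}=\cVal^{v_k}$, and Adam can hold Eve to
$\aVal^{v_k}$, causing a local regret greater than $r$.

Now let $\pi$ be consistent with $\sigma_r$. If there is no switch on $\pi$, then
$\pi$ is consistent with $\sigma$ by induction, so its local regrets are at most
$r$. Suppose the switch occurs at time $m$. Times $k\ge m$ are covered by
Lemma~\ref{lem:after}. The history $v_0\cdots v_m$ is consistent with $\sigma$,
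and Adam can extend it to a play $\pi'$ consistent with $\sigma$ such that
$\Val(\pi'_{\ge m})\le\aVal^{v_m}\le\Val(\pi_{\ge m})$. For $k<m$ we get
$\lr(\pi,k)\le\lr(\pi',k)\le r$.\qed
\end{proof}

\section{Long runs fold into a small acyclic graph}\label{sec:fold}

Evaluating a switching strategy is a one-player problem in a graph that changes
at a few, possibly very distant, moments. We solve such problems by dynamic
programming. Between two changes we use the following variant of the
single-cycle lemma of~\cite{cpb19}. Enumerating one iterated cycle to handle a
binary horizon goes back, in the undiscounted case, to~\cite{pt87}.

\begin{lemma}[after \cite{cpb19}]\label{lem:cycle}
Consider a weighted multigraph with $N$ vertices, and let $L=7N^3$. If there is a
path of length $\ell>L$ from $x$ to $y$, then one such path of maximal value has
the form $\alpha\beta^k\gamma$, where $\beta$ is a closed path,
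$1\le|\beta|\le N$, and $|\alpha|+|\gamma|\le L$.
\end{lemma}

\begin{definition}
A \emph{timed graph} $\Gamma$ is a directed multigraph with an initial vertex,
rational weights, and a discount factor $\lambda$, in which each edge $e$ carries
an interval $I_e=[l_e,u_e)$. The endpoints are natural numbers in binary, and
$u_e=\infty$ is allowed. A \emph{run} is an infinite path $e_0e_1\cdots$ from the
initial vertex with $i\in I_{e_i}$ for all $i$. We write $\opt(\Gamma)$ for the
supremum of the values of runs.
\end{definition}

Let $0=T_0<\dots<T_m$ list $0$ and the finite endpoints, and let
$T_{m+1}=\infty$. During \emph{phase} $j$, the interval $[T_j,T_{j+1})$, the set
of available edges does not change. Let $N$ be the number of vertices and
$L=7N^3$. A phase is \emph{short} if its length $\ell=T_{j+1}-T_j$ is at most
$2L$, and \emph{long} otherwise.

The \emph{folding} of $\Gamma$ is an acyclic multigraph. Its nodes are a target
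and the pairs $(j,x)$, for $0\le j\le m$ and $x$ a vertex. Its source is $(0,x)$
for the initial vertex $x$. To define the arcs of phase $j$, let $M_i(x,y)$ be the
largest value of a path of length $i$ from $x$ to $y$ made of edges available in
that phase. For $i\le2L$, these rationals are computed in polynomial time by
induction on $i$. Arcs that would refer to a nonexistent path are omitted.
\begin{itemize}
\item If the phase is short, there is an arc from $(j,x)$ to $(j+1,y)$ of weight
  $M_\ell(x,y)\lambda^{T_j}$.
\item If the phase is long and $j<m$, take any vertex $z$, any $1\le p\le N$, and
  any $i,i'\ge0$ such that $i+i'\le L$ and $p$ divides $\ell-i-i'$. There is an
  arc $e$ from $(j,x)$ to $(j+1,y)$ of weight
  $A_e\lambda^{T_j}+B_e\lambda^{T_{j+1}}$, where
  \begin{equation}\label{eq:arc}
    Z_e=\frac{M_p(z,z)}{1-\lambda^p},\quad
    A_e=M_i(x,z)+\lambda^iZ_e,\quad
    B_e=\frac{M_{i'}(z,y)-Z_e}{\lambda^{i'}}.
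  \end{equation}
\item If $j=m$, then for all $z$, $1\le p\le N$, and $0\le i\le N$, there is an
  arc $e$ from $(m,x)$ to the target of weight $A_e\lambda^{T_m}$, with $Z_e$ and
  $A_e$ as in~\eqref{eq:arc}.
\end{itemize}

\begin{lemma}\label{lem:fold}
The folding is computable in polynomial time. Each of its source--target paths
stands for a run whose value is the weight of the path, and $\opt(\Gamma)$ is the
largest such weight.
\end{lemma}
\begin{proof}
There are polynomially many arcs, and their coefficients have polynomial size. An
arc of the first kind stands for a path attaining $M_\ell(x,y)$. An arc of the
second kind stands for the path $\alpha\beta^k\gamma$ of length $\ell$, where
$\alpha,\beta,\gamma$ attain $M_i(x,z)$, $M_p(z,z)$, $M_{i'}(z,y)$. The value of
this path is
\[
  M_i(x,z)+(\lambda^i-\lambda^{\ell-i'})Z_e+\lambda^{\ell-i'}M_{i'}(z,y)
  =A_e+\lambda^\ell B_e,
\]
which gives the stated weight when the path starts at time $T_j$. An arc of the
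third kind likewise stands for $\alpha\beta^\omega$. Concatenating these paths
gives a run.

Conversely, take any run. Replace its part in each finite phase by a path of
maximal value with the same length and endpoints, chosen by
Lemma~\ref{lem:cycle} if the phase is long. Replace its part in the last phase by
an optimal infinite path. By positional optimality, we may take the latter to be
a simple path followed by a repeated simple cycle. The value has not decreased,
and it is now the weight of a source--target path.\qed
\end{proof}

\section{The complexity of regret}\label{sec:algos}

\subsection{Exact regret takes polynomially many sign tests}

Let $\Theta$ be a timed graph whose edges are labeled by edges of $\G$, so that
its runs spell plays. Its \emph{doubling} consists of two copies of $\Theta$ and
starts in the first. An edge labeled $(v,v')$ has weight $0$ in the first copy and
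$-w(v,v')$ in the second. If $v\in V_\exists$ has at least two successors, the
edge also has a version that crosses from the first copy to the second, of weight
$\cVal^v_{\lnot v'}-w(v,v')$. All versions keep their interval. A run that spells
$\pi$ has value $\lr(\pi,k)$ if it crosses at time $k$, and value $0$ if it never
crosses.

\begin{theorem}\label{thm:eval}
Given a game and a switching strategy $\sigma$, one can compute $\Reg(\sigma)$,
as a sparse sum with at most $n+1$ terms, in polynomial time with a \Sign{}
oracle. With no oracle, one can approximate it within $2^{-k}$ in time polynomial
in $k$ and the input size.
\end{theorem}
\begin{proof}
Let $\sigma$ be given by $\sigma_1,\sigma_2,t$. Define $\Theta$ on
$V\times\{1,2\}$, with initial vertex $(v_0,1)$. Each edge $(v,v')$ of Adam gives
edges $(v,s)\to(v',s)$ for $s=1,2$, available at all times. Each
$v\in V_\exists$ gives three edges:
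\begin{align*}
  (v,1)&\to(\sigma_1(v),1) &&\text{during } [0,t(v)),\\
  (v,1)&\to(\sigma_2(v),2) &&\text{during } [t(v),\infty),
     \text{ omitted if } t(v)=\infty,\\
  (v,2)&\to(\sigma_2(v),2) &&\text{at all times.}
\end{align*}
The runs of $\Theta$ spell exactly the plays consistent with $\sigma$. By
Lemma~\ref{lem:local}, its doubling $\Gamma$ has $\opt(\Gamma)=\Reg(\sigma)$.
It has at most $n+1$ phases.

Compute a heaviest path in the folding of $\Gamma$, working backwards from the
target. The weight of any path is a sum $\sum_ja_j\lambda^{T_j}$ in which each
$a_j$ receives contributions from at most two arcs. All intermediate expressions
thus have polynomial size, and each comparison is one oracle call. For the
approximation, first round every arc weight within $2^{-k}/(n+1)$ using (N1).\qed
\end{proof}

\begin{theorem}\label{thm:exact}
Given a game, one can compute $\Reg$, as a sparse sum with at most $n+1$ terms,
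and the optipess strategy $\sigma_{\Reg}$, in deterministic polynomial time with
a \Sign{} oracle.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:zero}. If $\Reg=0$, output $0$ and $\sigma_r$ for $r=0$.
Otherwise $D>0$, so the set $W$ of Eve's vertices with positive gap is nonempty.
Decrease $\mu$, if needed, to ensure $\mu\le d(v)$ for all $v\in W$, and let
\begin{equation}\label{eq:H}
  H=\lceil1/(1-\lambda)\rceil\cdot\lceil\log_2(2D/\mu)\rceil .
\end{equation}
This integer has polynomially many bits. Since
$\lambda^{\lceil1/(1-\lambda)\rceil}<1/2$, we have $\lambda^HD<\mu$.

Consider $r=\lambda^id(v)$ with $v\in W$ and $0\le i\le H$. Every threshold
$t_r(u)$ is at most $2H$, so we can find it by binary search. We can then compute
$\Reg(\sigma_r)$ by Theorem~\ref{thm:eval} and compare it with $r$. By
Lemma~\ref{lem:test}, this decides whether $\Reg\le r$. A binary search on $i$
therefore finds, for each $v\in W$,
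\[
  i_v=\min\{i\in\mathbb{N}\mid\lambda^id(v)<\Reg\}\le H .
\]

Call $r$ a \emph{candidate} if $r=\lambda^id(v)$ for some $v\in W$ and
$i\in\{i_v-1,i_v\}\cap\mathbb{N}$. We claim that $\sigma_{\Reg}=\sigma_r$ for
some candidate $r$. If $\Reg=\lambda^id(v)$ for some $v\in W$ and
$i\in\mathbb{N}$, then $i=i_v-1$, and $\Reg$ is itself a candidate. Otherwise let
$r=\max_{v\in W}\lambda^{i_v}d(v)$. No number $\lambda^id(u)$ with
$u\in V_\exists$ lies in $(r,\Reg]$, so $t_r=t_{\Reg}$.

By Lemma~\ref{lem:test}, $\sigma_{\Reg}$ is regret-minimal. Hence $\Reg$ is the
least value of $\Reg(\sigma_r)$ over the at most $2n$ candidates. Once it is
known, a last binary search gives $t_{\Reg}$.\qed
\end{proof}

\begin{corollary}
The following problems are in $\cP^{\Sign}\subseteq\cP^{\PosSLP}$:
\decision{A game, a switching strategy $\sigma$, and $r\in\mathbb{Q}$}
{Is $\Reg(\sigma)>r$? Is $\Reg>r$? Is $\sigma$ regret-minimal?}
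\end{corollary}

In~\cite{cpb19}, the first is placed in $\cNP^{\PosSLP}$ and the other two in
$\ccoNP^{\cNP^{\PosSLP}}$.

\subsection{Approximation and moderate discounts need no oracle}

\begin{theorem}\label{thm:nooracle}
The following hold with no oracle.
\begin{enumerate}
\item In time polynomial in $|\G|$ and $k$, one can compute a rational $a$ and a
  switching strategy $\sigma$ with $a\le\Reg\le\Reg(\sigma)\le a+2^{-k}$.
\item In time polynomial in $|\G|$ and $1/(1-\lambda)$, one can compute $\Reg$ as
  a fraction, together with $\sigma_{\Reg}$. For every fixed $\lambda$, the
  threshold problem is $\cP$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\varepsilon=2^{-k-2}$. We maintain rationals $a\le b$ and a strategy
$\sigma$ such that $a\le\Reg$ and $\Reg(\sigma)\le b+2\varepsilon$. Initially
$a=0$, $b=D$, and $\sigma=\sigma_D$. While $b-a>\varepsilon$, let $r=(a+b)/2$.
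Since $r>\varepsilon/2$, the thresholds $t_r$ are bounded as in~\eqref{eq:H},
with $\varepsilon/2$ in place of $\mu$. Find them by binary search using (N3),
and compute a rational $\rho$ with $|\rho-\Reg(\sigma_r)|\le\varepsilon$ by
Theorem~\ref{thm:eval}.

If $\rho\le r+\varepsilon$, set $b=r$ and $\sigma=\sigma_r$. Otherwise
$\Reg(\sigma_r)>r$, so $\Reg>r$ by Lemma~\ref{lem:test}, and we set $a=r$. After
polynomially many rounds the loop ends with $\Reg(\sigma)\le a+3\varepsilon$.

(2) The antagonistic values can be computed within this time by strategy
iteration~\cite{hmz13}. In the proof of Theorem~\ref{thm:exact}, every exponent
is at most $2H$, and $H$ is polynomial in $|\G|$ and $1/(1-\lambda)$. All sparse
sums can therefore be evaluated as fractions.

For hardness, take a layered monotone circuit in which some true input is
reachable from the output. Direct its wires towards the inputs, and give the
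\textsc{or} gates to Eve and the \textsc{and} gates to Adam. Put loops of weight
$2$ on true inputs and $0$ on false ones. Eve first chooses between the output
gate and a chain of the same depth that ends in a loop of weight $1$. All other
weights are $0$. If the circuit is true, she can force the best possible value,
so $\Reg=0$. If it is false, both initial choices allow a positive local
regret.\qed
\end{proof}

With Lemma~\ref{lem:zero}, part~(1) also gives relative error $2^{-k}$. Moreover,
distinct fractions with denominators at most $2^s$ differ by at least $2^{-2s}$.
So, in every game, the threshold problem is decided in time polynomial in $|\G|$
and $s$ for \emph{all but at most one} of the thresholds written with $s$ bits.

\section{The arithmetic cannot be avoided}\label{sec:hard}

We now determine the cost of the remaining threshold. The problem \SPath{} is:
\decision{A rational $\lambda\in(0,1)$; exponents $0\le b_1\le\dots\le b_m$ in
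binary; a graph with layers $X_0=\{x_0\},X_1,\dots,X_m$, whose arcs go from each
layer to the next and have rational costs $\kappa\ge0$; a rational $q$}
{Is $\Delta<q$, where $\Delta$ is the minimum of
$\sum_{j=1}^m\kappa(x_{j-1},x_j)\lambda^{b_j}$ over all paths $x_0\cdots x_m$?}
\noindent
We may assume that every node lies on such a path. An instance of \SPath{} or
\Sign{} with exponents $b_1\le\dots\le b_m$ is \emph{narrow} if
\[
  \lambda^{-b_m}-\lambda^{-b_1}\le1 .
\]
This holds whenever $\lambda^{b_m}\ge1/2$. For $\lambda=1-2^{-s}$, it thus allows
arbitrary exponents up to $2^{s-1}$. We treat narrowness as a promise on the
input.

\begin{theorem}\label{thm:hard}
Under polynomial-time Turing reductions:
\begin{enumerate}
\item deciding whether $\Reg(\sigma)<\Reg(\sigma')$, for two switching strategies
  in a game, is equivalent to \Sign;
\item deciding whether a switching strategy is regret-minimal is hard for narrow
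  \Sign;
\item computing $\Reg$ as a sparse sum is hard for narrow \Sign.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:equiv}
The following problem is polynomial-time Turing equivalent to narrow \SPath:
\decision{A game and $r\in\mathbb{Q}$}{Is $\Reg>r$?}
\end{theorem}

\subsection{Delayed payments encode sparse paths}

In the games below, Adam must pay the costs along a path of his choice. He pays
as late as he can, that is, just before Eve runs out of patience.

\begin{lemma}\label{lem:encode}
From an instance of \SPath{} one can compute, in polynomial time, a rational
$\varepsilon_0>0$ with the following property. Given a rational
$0<\varepsilon\le\varepsilon_0$, one can build in polynomial time:
\begin{enumerate}
\item a game $\mathcal{F}$ with a positional strategy $\sigma^0$ of regret $0$
  and a switching strategy $\sigma^*$ of regret $1-\varepsilon\Delta$;
\item if the instance is narrow and $b_m-b_1>2m$, a game $\mathcal{S}$ with a
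  switching strategy $\sigma^*$ such that
  $\Reg(\mathcal{S})=\Reg(\sigma^*)=1-\varepsilon\Delta$.
\end{enumerate}
Both games have discount factor $\lambda$.
\end{lemma}
\begin{proof}
\emph{The common construction.} The parameters, chosen below, are even integers
$0\le s_1<\dots<s_m$ with $|s_j-b_j|\le2m+1$, and rationals
$C\ge1=R_1\ge\dots\ge R_m>0$. For an arc $(x,y)$ into $X_j$, let
$\kappa'(x,y)=\varepsilon\lambda^{b_j-s_j}\kappa(x,y)$. With costs $\kappa'$ and
exponents $s_j$, the shortest path has length $\varepsilon\Delta$. Let
$\eta=(1-\lambda)/2$, and choose $\varepsilon_0$ so that the sum $K$ of all costs
$\kappa'$ satisfies
\[
  K<\min(\lambda^2R_m,\eta).
\]
In particular $\varepsilon\Delta\le K<1-\lambda^2$.

Each $x\in X_{j-1}$, for $1\le j\le m$, gives a vertex $x$ of Eve and a vertex
$\hat x$ of Adam. The nodes of $X_m$ and a new vertex $\bot$ belong to Adam and
have only a loop of weight $0$. The initial vertex is $x_0$. For $x\in X_{j-1}$
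and each arc $(x,y)$, the edges and their weights are
\[
  x\xrightarrow{\,0\,}\hat x,\qquad
  x\xrightarrow{R_j}\bot,\qquad
  \hat x\xrightarrow{\,0\,}x,\qquad
  \hat x\xrightarrow{C/\lambda}\bot,\qquad
  \hat x\xrightarrow{\kappa'(x,y)/\lambda}y .
\]
Eve \emph{waits} by moving to $\hat x$ and \emph{quits} by moving to $\bot$. She
moves only at even times. Since $\kappa'\le C(1-\lambda^2)$, the values $C$ at
$x$ and $C/\lambda$ at $\hat x$ solve the collaborative equations. Also
$\aVal^x=R_j$, because Eve can quit and Adam can always return to $x$. Thus
$d(x)=C-R_j$.

Let $\sigma^*$ switch from waiting to quitting, with $t(x)=s_j+2$ on $X_{j-1}$.
We claim that the least value of a play consistent with $\sigma^*$ is
$\varepsilon\Delta$. An arc into $X_j$ can be taken only up to time $s_j+1$, so
it contributes at least $\kappa'\lambda^{s_j}$. For $j<m$, the play then enters
$X_j$ by time $s_j+2\le s_{j+1}$. Hence Adam can follow any path and, by
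stalling, take its $j$-th arc exactly at time $s_j+1$. A play that instead moves
to $\bot$ from $x$ or $\hat x$, with $x\in X_{j-1}$, collects
$\lambda^{s_j+2}R_j$ or at least $\lambda^{s_j}C$ on that edge. Both amounts are
at least $\lambda^{s_j}K$, which bounds the length of any continuation from $x$
in the layered graph. This proves the claim.

The largest local regret at time $0$ is therefore
$R_1-\varepsilon\Delta=1-\varepsilon\Delta$. Weights are nonnegative, so a later
wait has local regret at most $\lambda^2<1-\varepsilon\Delta$. Quitting in
$X_{j-1}$ has local regret $\lambda^{s_j+2}(C-R_j)$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:star}
  \Reg(\sigma^*)=1-\varepsilon\Delta
  \quad\text{provided } \lambda^{s_j+2}(C-R_j)\le1-\eta\text{ for all } j.
\end{equation}

\emph{The game $\mathcal{F}$.} Take $s_j=2\lceil b_j/2\rceil+2(j-1)$ and
$C=R_1=\dots=R_m=1$. Then~\eqref{eq:star} applies, and the strategy $\sigma^0$
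that always quits has regret $0$.

\emph{The game $\mathcal{S}$.} Let $u$ be the largest even integer at most
$b_m-2$, and take
\[
  s_j=\min\bigl(2\lceil b_j/2\rceil+2(j-1),\;u-2(m-j)\bigr).
\]
These integers are even, strictly increasing, and within $2m+1$ of the $b_j$.
Since $b_m-b_1>2m$, they lie in $[b_1,b_m-2]$. Narrowness gives
$(1-\lambda)\lambda^{-b_m}\le\lambda^{-b_m}-\lambda^{-b_1}\le1$, so
$\lambda^{s_j+1}\ge1-\lambda$. By (N1) we can thus compute rationals $d_j$ with
$|\lambda^{s_j+1}d_j-1|\le\eta$. They satisfy
\begin{equation}\label{eq:dj}
  \lambda^{s_j}d_j>1\qquad\text{and}\qquad\lambda^{s_j+2}d_j\le1-\eta .
\end{equation}
It follows that $\lambda^{-b_1}<d_1<\dots<d_m<\lambda^{-b_m}$, so $d_m-d_1<1$.
Hence $C=1+d_1$ and $R_j=C-d_j$ are valid parameters, and~\eqref{eq:star}
applies.

In this game $\sbest$ waits and $\sworst$ quits. For $r\in[1-\eta,1]$,
\eqref{eq:dj} gives $t_r(x)\in\{s_j+1,s_j+2\}$ on $X_{j-1}$, so $\sigma_r$ and
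$\sigma^*$ have the same plays. Note that $1-\eta<\Reg(\sigma^*)\le1$. If we had
$\Reg(\mathcal{S})<\Reg(\sigma^*)$, then $r=\max(\Reg(\mathcal{S}),1-\eta)$
would contradict Lemma~\ref{lem:test}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Write a sparse sum as $P-Q$, where $P$ and $Q$ have nonnegative coefficients on
the same exponents $b_1\le\dots\le b_m$. View each of them as an instance of
\SPath{} with a single path, and apply Lemma~\ref{lem:encode} with a common
$\varepsilon$.

Let $\G_1\oplus\G_2$ be the game in which Adam first chooses between $\G_1$ and
$\G_2$, along edges of weight $0$. A strategy in it is a pair of strategies, and
by Lemma~\ref{lem:local} its regret is $\lambda$ times the larger of their
regrets. A pair of switching strategies is a switching strategy, with thresholds
increased by one.

(1) In $\mathcal{F}_P\oplus\mathcal{F}_Q$, the strategies $(\sigma^*,\sigma^0)$
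and $(\sigma^0,\sigma^*)$ have regrets $\lambda(1-\varepsilon P)$ and
$\lambda(1-\varepsilon Q)$. The first is smaller exactly when $P>Q$. The converse
reduction is Theorem~\ref{thm:eval}.

For (2) and (3) the sum is narrow. If $b_m-b_1\le2m$, we divide by
$\lambda^{b_1}$ and evaluate it directly, so assume $b_m-b_1>2m$.

(2) The game $\mathcal{S}_P\oplus\mathcal{F}_Q$ has minimal regret
$\lambda(1-\varepsilon P)$. The strategy $(\sigma^*,\sigma^*)$ attains it exactly
when $P\le Q$.

(3) The game $\mathcal{S}_P\oplus\mathcal{S}_Q$ has minimal regret
$\lambda(1-\varepsilon\min(P,Q))$. Given any sparse sum for this number, (N2)
decides whether it equals $\lambda(1-\varepsilon P)$, that is, whether
$P\le Q$.\qed
\end{proof}

\subsection{Deadlines yield nonnegative costs}

For Theorem~\ref{thm:equiv} we must show that an arbitrary game is no harder than
those of Lemma~\ref{lem:encode}. We first account for the signs of the costs. A
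\emph{deadline graph} is a timed graph in which every interval starts at $0$. Its
\emph{deadlines} are the finite right endpoints.

\begin{lemma}\label{lem:deadline}
Given a deadline graph $\Gamma$ and $r\in\mathbb{Q}$, one can compute in
polynomial time a list of instances of \SPath, all of whose exponents are
deadlines of $\Gamma$, such that $\opt(\Gamma)>r$ if and only if one of them has
a positive answer.
\end{lemma}
\begin{proof}
Number the long phases $0,\dots,g$; the last one is infinite. For $1\le i\le g$,
let $b_i$ be the right endpoint of long phase $i-1$, which is a deadline. A
source--target path in the folding consists of arcs $e_0,\dots,e_g$ of the long
phases, joined by arcs of short phases.

Let $e,e'$ be arcs of long phases $i-1$ and $i$, and let $T$ be the start of the
latter. Suppose the head of $e$ is joined to the tail of $e'$ by a possibly empty
sequence of arcs of short phases, and let $S$ be the largest weight of such a
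sequence. Define $J(e,e')$ by
\[
  \lambda^{b_i}J(e,e')=\lambda^{b_i}B_e+S+\lambda^TA_{e'} .
\]
The short phases have polynomial total length. After division by
$\lambda^{b_i}$, all these quantities are thus rationals of polynomial size, and
$J(e,e')$ is computable in polynomial time. Likewise, let $J(e_0)$ be the largest
weight of a path from the source to the tail of $e_0$, plus $\lambda^TA_{e_0}$,
where $T$ is now the start of long phase $0$. It too is computable in polynomial
time. By Lemma~\ref{lem:fold},
\[
  \opt(\Gamma)=\max_{e_0,\dots,e_g}
  \Bigl(J(e_0)+\sum_{i=1}^g\lambda^{b_i}J(e_{i-1},e_i)\Bigr).
\]

We claim that a maximizing sequence has $J(e_{i-1},e_i)\le0$ for all $i$. Write
$e=e_{i-1}$ and $e'=e_i$, and consider the corresponding optimal run. Let $\beta$
and $\beta'$ be the closed paths iterated in $e$ and $e'$, of lengths $p$ and
$p'$. In a long phase the iterations cover more than $L\ge pp'$ edges. So the run
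has a factor $\beta^{p'}\delta\beta'$, where $\delta$ is the whole path between
the two blocks of iterations. If $\delta$ starts at time $s$,
then~\eqref{eq:arc} gives
\[
  \lambda^{b_i}J(e,e')
  =\lambda^s\bigl(\Val(\delta)+\lambda^{|\delta|}Z_{e'}-Z_e\bigr).
\]
Replace $\beta^{p'}\delta$ by $\delta(\beta')^p$, which has the same length and
endpoints. Each edge of the new factor was used at a later time in the old run.
Since intervals start at $0$, the result is again a run. Its value exceeds the
old value by
\[
  \lambda^{s-pp'}(1-\lambda^{pp'})
  \bigl(\Val(\delta)+\lambda^{|\delta|}Z_{e'}-Z_e\bigr)
  =(\lambda^{-pp'}-1)\,\lambda^{b_i}J(e,e').
\]
By optimality, $J(e,e')\le0$.

For each $e_0$ whose tail is reachable from the source, build the following
instance. Layer $0$ is $\{e_0\}$, and layer $i\ge1$ consists of the arcs of long
phase $i$. Join $e$ to $e'$, with cost $-J(e,e')$, whenever $J(e,e')$ is defined
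and nonpositive. The exponents are the $b_i$, and $q=J(e_0)-r$. Remove the nodes
that lie on no complete path, and discard the instance if none is left. (If
$g=0$, the instance just asks whether $0<q$.) By the claim, this list has the
required property.\qed
\end{proof}

\subsection{Only a narrow range of deadlines matters}

It remains to account for narrowness. The idea is that if Eve passes up a safe
option and can then be led to a much larger gap, a short history already shows
that her regret is too high.

\begin{proof}[of Theorem~\ref{thm:equiv}]
Take a narrow instance of \SPath. If $b_m-b_1\le2m$, then $\Delta/\lambda^{b_1}$
is a rational computable in polynomial time, and (N3) decides the instance.
Otherwise, by Lemma~\ref{lem:encode}, $\Delta<q$ if and only if
$\Reg(\mathcal{S})>1-\varepsilon q$.

Conversely, take a game and a threshold $r$. By Lemma~\ref{lem:zero} we may
assume $r>0$. Compute the thresholds $t=t_r$, which are finite, by binary search
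using (N3).

\medskip\noindent\emph{Step 1: a deadline graph.}
Call $v\in V_\exists$ \emph{critical} if $\sbest(v)\ne\sworst(v)$. A history
$v_0\cdots v_m$ is \emph{timely} if, for each $i<m$ with $v_i\in V_\exists$, we
have $v_{i+1}=\sbest(v_i)$, and also $i<t(v_i)$ when $v_i$ is critical. Removing a
cycle from a timely history leaves it timely.

Timely histories are consistent with $\sigma_r$, by induction on their length. At
a noncritical vertex, $\sbest$ and $\sworst$ agree. At a critical one,
$\lambda^id(v_i)>r$, so the switch has not occurred, by Lemma~\ref{lem:after}.

The \emph{score} of a timely history at a time $k<m$ with $v_k\in V_\exists$ is
\[
  \lambda^k\cVal^{v_k}_{\lnot v_{k+1}}
  -\sum_{i=k}^{m-1}\lambda^iw(v_i,v_{i+1})-\lambda^m\aVal^{v_m}.
\]
A \emph{witness} is a timely history with some score greater than $r$. We claim
that $\Reg>r$ if and only if there is a witness. After a witness, Adam can hold
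Eve to $\aVal^{v_m}$. So $\Reg(\sigma_r)>r$, and $\Reg>r$ by
Lemma~\ref{lem:test}. Conversely, if $\Reg>r$, then some play $\pi$ consistent
with $\sigma_r$ has $\lr(\pi,k)>r$ for some $k$. If the switch occurs at time
$m$, Lemma~\ref{lem:after} shows that $k<m$ and that $v_0\cdots v_m$ is a
witness. If there is no switch, all prefixes of $\pi$ are timely, and their
scores at $k$ converge to $\lr(\pi,k)$.

Let $\Theta$ consist of Adam's edges and the edges of $\sbest$. The edge leaving
a critical vertex $v$ has interval $[0,t(v))$, and all other edges are always
available. Let $\Gamma$ be the doubling of $\Theta$, extended by a sink with a
loop of weight $0$ and by an edge of weight $-\aVal^v$ from the second copy of
each $v$ to the sink. These new edges are always available. The values of the
runs that reach the sink are exactly the finite scores. The value of any other
run is $0$ or a limit of scores. Hence $\Reg>r$ if and only if $\opt(\Gamma)>r$.

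\medskip\noindent\emph{Step 2: narrowing the deadlines.}
Dynamic programming over the first $2n+1$ steps of $\Gamma$ finds, in polynomial
time, a witness of length at most $2n$ if there is one. In that case we are done,
so assume there is none.

Suppose a timely history leaves a critical vertex $x$ and later leaves a critical
vertex $y$. We claim that
\begin{equation}\label{eq:close}
  \lambda^{2n}d(y)\le r+d(x).
\end{equation}
This is clear if $x=y$. Otherwise, removing cycles gives a timely history with
$v_k=x$, $v_m=y$, and $k<m\le2n$. As $x$ is critical, the move $\sworst(x)$ shows
that $\cVal^x_{\lnot v_{k+1}}\ge\aVal^x$. Moreover,
$\sum_{i=k}^{m-1}\lambda^iw(v_i,v_{i+1})\le\lambda^k\cVal^x-\lambda^m\cVal^y$.
The score at $k$ is therefore at least
$\lambda^md(y)-\lambda^kd(x)\ge\lambda^{2n}d(y)-d(x)$. It is also at most $r$,
which proves~\eqref{eq:close}.

For each critical $x$ with $t(x)\ge1$, let $U_x\ge t(x)$ be the largest threshold
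of a critical vertex $y$ that satisfies~\eqref{eq:close}. For that $y$ we have
$d(y)>r\lambda^{1-U_x}$, while $d(x)\le r\lambda^{-t(x)}$. So
\begin{equation}\label{eq:narrow}
  \lambda^{2n+1-U_x}\le1+\lambda^{-t(x)} .
\end{equation}
Obtain $\Gamma_x$ from $\Gamma$ by deleting the edges with deadline less than
$t(x)$, and lowering to $U_x$ all deadlines greater than $U_x$. Edges without a
deadline are unchanged. Obtain $\Gamma_\emptyset$ by deleting all edges that have
a deadline. Runs of these graphs are runs of $\Gamma$.

Conversely, the run given by a witness survives in one of them. If the witness
leaves no critical vertex, it survives in $\Gamma_\emptyset$. Otherwise, among
the critical vertices it leaves, let $x$ have the least threshold. Then
$t(x)\ge1$, and the run uses no edge deleted in $\Gamma_x$. Up to and including
the first departure from $x$, all edges are taken before time $t(x)\le U_x$. A
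critical vertex $y$ that is left later satisfies~\eqref{eq:close}, so it is left
before time $t(y)\le U_x$. Thus $\Reg>r$ if and only if
$\opt(\Gamma_\emptyset)>r$ or $\opt(\Gamma_x)>r$ for some $x$.

\medskip\noindent\emph{Step 3: the queries.}
The graph $\Gamma_\emptyset$ has a single phase, so its optimum is computed
directly by Lemma~\ref{lem:fold}. For each $\Gamma_x$, Lemma~\ref{lem:deadline}
gives instances of \SPath{} with exponents in $[t(x),U_x]$. Replace each exponent
$b$ by $b'=\max(t(x),b-2n-1)$, and multiply the corresponding costs by
$\lambda^{b-b'}$. This preserves the order of the exponents and the length of
every path. By~\eqref{eq:narrow}, all numbers $\lambda^{-b'}$ lie in
$[\lambda^{-t(x)},1+\lambda^{-t(x)}]$, so the new instances are narrow.\qed
\end{proof}

\section{Conclusion}

Regret in discounted-sum games can be minimized to any number of bits in
polynomial time, and exactly with polynomially many sign tests on sparse sums.
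The threshold problem has exactly the complexity of narrow \SPath. For computing
$\Reg$ and for recognizing regret-minimal strategies, our bounds still differ:
the lower bound is narrow \Sign{} and the upper bound is \Sign.

Whether the threshold problem is in $\cP$ for $\lambda$ in binary remains open.
By Theorem~\ref{thm:equiv}, a positive answer would give a polynomial-time
algorithm for the case of a single path:
\decision{A narrow sparse sum $\sum_j\kappa_j\lambda^{b_j}$ with all
$\kappa_j\ge0$, and $q\in\mathbb{Q}$}{Is $\sum_j\kappa_j\lambda^{b_j}<q$?}
\noindent
In the other direction, suppose that the two sides, when distinct, always differ
by at least $2^{-s^{O(1)}}$ on inputs of size $s$. Then rounding by (N1) would
solve narrow \SPath, and the threshold problem would be in $\cP$. We do not know
whether this separation holds.

\appendix

\section{Proof of Lemma~\ref{lem:local}}

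Taking $\sigma'=\sigma$ shows that $\Reg(\sigma)\ge0$. If the outcomes of
$\sigma$ and $\sigma'$ against the same $\tau$ differ, they first do so just
after a vertex $v_k$ of Eve. The gain of $\sigma'$ is then at most
$\lr(\mathbf{out}(\sigma,\tau),k)$.

Conversely, let $\pi$ be consistent with $\sigma$, and let $\lr(\pi,k)$ be finite.
Let $\pi'$ follow $\pi$ up to $v_k$, move to a successor other than $v_{k+1}$,
and satisfy $\Val(\pi'_{\ge k})=\cVal^{v_k}_{\lnot v_{k+1}}$. The two plays
separate at a vertex of Eve, so a single strategy of Adam is consistent with
both. Hence $\Reg(\sigma)\ge\Val(\pi')-\Val(\pi)=\lr(\pi,k)$.\qed

\section{Proof of Lemma~\ref{lem:zero}}

The \emph{excess} of an edge $(v,u)$ of Eve is
$\cVal^v_{\lnot u}-w(v,u)-\lambda\aVal^u$. Call the edge \emph{bad} if its excess
is positive. Whether Eve can avoid bad edges forever is a safety game, which is
solvable in polynomial time.

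Suppose she can. An edge $(v,u)$ of Eve that is not bad satisfies
\[
  w(v,u)+\lambda\aVal^u\ge\cVal^v_{\lnot u}\ge w(v,u')+\lambda\aVal^{u'}
\]
for all other successors $u'$, so it attains the maximum in the antagonistic
equation. A play without bad edges therefore has
$\Val(\pi_{\ge k})\ge\aVal^{v_k}\ge\cVal^{v_k}_{\lnot v_{k+1}}$ whenever
$v_k\in V_\exists$. By Lemma~\ref{lem:local}, $\Reg=0$.

Otherwise Adam can force a bad edge $(v,u)$ before time $n$, and then hold Eve to
$\aVal^u$. We can thus take $\mu$ to be $\lambda^n$ times the least positive
excess.\qed

\section{Proof of Lemma~\ref{lem:cycle}}

View paths as words over the set of edges, and order that set. Among the paths of
length $\ell$ from $x$ to $y$ of maximal value, let $\pi$ be the
lexicographically least. We use the exchange of equal-length cycles
from~\cite{cpb19} in the following form.
\begin{quote}
$(*)$ If $\beta\delta\beta'$ is a factor of $\pi$, where $\beta$ and $\beta'$ are
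closed paths of the same length $p\ge1$, then this factor has period $p$.
\end{quote}
Indeed, $\beta\delta$ and $\delta\beta'$ are factors of $\pi$ with the same length
and endpoints. If they differed, one of them would have a greater value, or the
same value and be lexicographically smaller. Substituting it for the other would
contradict the choice of $\pi$. So $\beta\delta=\delta\beta'$, which is $(*)$.

Cut $\pi$ into blocks of $N$ edges and a shorter remainder. In each block, choose
a nonempty closed factor, and call its length the \emph{type} of the block. A
type is \emph{frequent} if at least $2N+2$ blocks have it. The blocks of other
types cover at most $N^2(2N+1)\le3N^3$ edges. Since $\ell>7N^3$, some type is
frequent.

Let $\beta$ and $\beta'$ be the first and last chosen factors of frequent type,
of lengths $p$ and $p'$. Let $\rho$ be the factor of $\pi$ from the start of
$\beta$ to the end of $\beta'$. Apply $(*)$ to the first and last chosen factors
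of type $p$. It shows that $\rho$ has a prefix of period $p$ and length at least
$2N^2\ge2pp'$. Likewise, $\rho$ has a suffix of period $p'$ and length at least
$2N^2$. So $\rho$ begins with $\beta^{p'}$ and ends with $(\beta')^p$, and these
two closed paths of length $pp'$ do not overlap. By $(*)$ again, $\rho$ has
period $pp'$, so it is a prefix of $\beta^\omega$.

Let $\beta^k$ be the longest power of $\beta$ that is a prefix of $\rho$. The rest
of $\pi$ consists of blocks of infrequent types, parts of two blocks, an
incomplete copy of $\beta$, and the remainder. It has at most
$3N^3+4N\le7N^3$ edges.\qed

\end{document}
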